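\documentclass[twocolumn,eqsecnum,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}
\title{Finite Size Law of the Renormalized Charge in Lattice QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The dependence of the renormalized charge on the box size $L$ is determined
nonperturbatively in four dimensional noncompact lattice QED with dynamical Wilson
fermions and a massless photon. The result holds for every bare charge if the fermions
are heavy, and for every positive bare mass if the charge is small enough. In a periodic
box, the charge measured by one quantum of flux obeys
$1/e^2(L)=1/e_R^2+a_4/L^4+O(L^{-9/2})$. Here $e_R^2$ is the residue of the photon pole,
and $a_4$ is given exactly by the light-by-light couplings and the shape of the box.
In the second range of parameters we also treat the nonlocal theory QED$_{\rm L}$.
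It has the same limit $e_R$, and its correction is $a_3/L^3$ with an exact formula for
$a_3$. Both exponents are sharp. At a fixed cutoff, the response of the charge to a large
box is thus not the logarithm of the renormalization group equation.

\end{abstract}

\pacs{11.10.Gh,11.15.Ha,12.20.Ds}
\maketitle

\section{Introduction}

A charge is measured by the response to an external field. In a periodic box the weakest
uniform field is one quantum of flux, and its free energy defines a charge $e(L)$
\cite{thooft,cardy,vdf}. One may then ask how $e(L)$ changes when the box is enlarged
while the cutoff and the bare parameters are kept fixed.

Fujita \cite{fujita} has argued from the one loop counter term that the renormalization
group (RG) equation of QED describes the response of the charge to $L$ and nothing else.
His solution reads
$$ {1\over e^2(L)}={\rm const}-{1\over 6\pi^2}\ln L . \eqno{(1.1)} $$
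We find the actual law in lattice QED, without expanding in the charge.

In boxes much smaller than the Compton wave length, finite size couplings are known to
run with the beta function \cite{lnww}. In large boxes a massless particle produces powers
of $1/L$, which have been computed in low orders and in effective theories
\cite{barton,hl,hu,davoudi}. The calculation closest to ours is that of Bijnens et al.\
\cite{bijnens}. They work in QED$_{\rm L}$, where the photon modes of zero spatial momentum
are removed \cite{hu}. They find a $1/L^3$ term in the order $\alpha$ correction to the
vacuum polarization, and trace it to the light-by-light amplitude. Since QED$_{\rm L}$ is
nonlocal, its behavior beyond low orders has been a matter of concern \cite{patella}.

On the rigorous side, Dimock \cite{dimock} and Dimock and Hurd \cite{dh} showed that
cutoff QED with heavy fermions flows to a free photon field in the infrared. Rates of
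convergence in the volume are known for convex gradient models \cite{aw,ad}, and the
leading finite size term is known for linear elliptic equations with random coefficients
\cite{cjox}. We know of no earlier nonperturbative determination of the exponent and the
amplitude in QED.

We take a lattice of unit spacing with sides $L_\mu=\ell_\mu L$ and volume $\Omega$,
where the $\ell_\mu$ are fixed positive integers. There are $N_f$ Wilson fermions with
hopping parameter $\kappa=1/(8+2m)$, and the bare charge is $e_0$. Let $Z(B)$ be the
partition function in a constant field $B$, which has one component $B_r$ for each plane
$r=(\mu\nu)$. We fix a plane $r$, let $B^{(1)}$ have the single component
$B_r=\varphi=2\pi/(L_\mu L_\nu)$, and define
$$ {1\over e^2(L)}={2\over \Omega\varphi^2}\ln {Z(0)\over Z(B^{(1)})} . \eqno{(1.2)} $$
The same formula in QED$_{\rm L}$ defines $e_{\rm L}(L)$. We treat two regions,
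$$ \begin{aligned}
{\rm I}:&\quad 0<\kappa<1/8, && 0<e_0\le e_*(\kappa),\\
{\rm II}:&\quad 0<\kappa\le\kappa_0, && 0<e_0<\infty .
\end{aligned} $$
The positive numbers $e_*(\kappa)$ and $\kappa_0$ depend on $N_f$ but not on the box,
and $e_*(\kappa)\to\infty$ as $\kappa\to0$.

\medskip
\noindent{\bf Theorem.} Let $(e_0,\kappa)$ lie in region I or II.

(a) For quantized fields $B_L\to B$, the exact Euler-Heisenberg Lagrangian
$$ f(B)=\lim_{L\to\infty}{1\over\Omega}\ln{Z(0)\over Z(B_L)} \eqno{(1.3)} $$
exists, is independent of the shape, and is of class $C^{100}$. With
$\partial_r=\partial/\partial B_r$, it defines a charge $0<e_R<\infty$ and light-by-light
couplings $\lambda_{rr'}$ by
$$ \partial_r\partial_{r'}f(0)={\delta_{rr'}\over e_R^2},\qquad
\lambda_{rr'}=\partial_r^2\partial_{r'}^2f(0) . \eqno{(1.4)} $$
In infinite volume the propagator of the field strength is $e_R^2P(k)+O(|k|^{3/4})$,
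where $P$ is the free propagator for unit charge.

(b) In the periodic box,
$$ {1\over e^2(L)}={1\over e_R^2}+{a_4\over L^4}+O(L^{-9/2}), \eqno{(1.5)} $$
$$ a_4={\pi^2\lambda_{rr}\over 3\ell_\mu^2\ell_\nu^2}
+{e_R^2\over2}\sum_{r'=(\mu'\nu')}(\zeta_{\mu'}+\zeta_{\nu'})\lambda_{rr'} .
\eqno{(1.6)} $$
The numbers $\zeta_\mu$ depend only on the shape,
$$ \zeta_\mu=\lim_{u\to0}{\cal R}\Big[{y_\mu^2\over|y|^2}\,e^{-u|y|^2}\Big],\qquad
{\cal R}={1\over|\ell|}\sum_{y\ne0}-\int{d^4y\over(2\pi)^4}, \eqno{(1.7)} $$
where $y_\mu\in(2\pi/\ell_\mu){\mathbb Z}$ and $|\ell|=\ell_1\ell_2\ell_3\ell_4$.
For equal sides $\ell_\mu=1$ one has $\zeta_\mu=-1/4$.

(c) In region I, QED$_{\rm L}$ has the same limit $f$, and
$$ {1\over e_{\rm L}^2(L)}={1\over e_R^2}+{a_3\over L^3}+O(L^{-7/2}), \eqno{(1.8)} $$
$$ a_3={1\over2\ell_1\ell_2\ell_3}\,\partial_r^2\int_{-\pi}^{\pi}{dk_4\over2\pi}
\ln\det D(B;k_4)\Big|_{B=0} . \eqno{(1.9)} $$
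Here $D$ is the exact $3\times3$ propagator of the electric field $F_{i4}$ in infinite
volume, at momentum $(\bm 0,k_4)$ and in the field $B$.

(d) Let $\ell_\mu=1$, fix $e_0$, and put $z=16N_f\kappa^4\exp(-e_0^2/4)$.
As $\kappa\to0$,
$$ a_4=z\Big({e_0^2\over4}-{\pi^2\over3}\Big)+O(\kappa^5),\quad
a_3={ze_0^2\over2}+O(\kappa^5), \eqno{(1.10)} $$
where $r=(i4)$ in the second formula. Hence the exponents 4 and 3 cannot be improved.
\medskip

The proof combines several known devices. The fermions are integrated out as in
\cite{dimock,dh}. At strong coupling, convexity is recovered by a first partial
integration, an idea used for gradient models in \cite{cdm}. The vertex functions are
bounded by Langevin dynamics \cite{fs,ad} together with the $L^p$ argument of Meyers
\cite{meyers}. The dependence on $L$ is then read off from the flow equation of
Polchinski \cite{pol}, in its irreducible form \cite{wett}.

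\section{Renormalization scheme}

In this section we construct the exact polarization tensor in a constant field, and we
bound its dependence on the box.

\subsection{Lattice QED space}

Let $d$ be the lattice curl and $\Delta$ the lattice Laplacian, whose symbol is
$-\hat k^2=-\sum_\mu4\sin^2(k_\mu/2)$. The projector on the fields $F=dA$ is
$P=d(-\Delta)^{-1}d^*$, with $P(k)=0$ at $k=0$. We write $E_C$ for the centered Gaussian
average with covariance $C$. The noncompact action $\sum F^2/2e_0^2$ gives $F$ the
covariance $e_0^2P$.

A constant field $B$ is called quantized if
$L_\mu L_\nu B_{\mu\nu}\in2\pi{\mathbb Z}$. There is then a link field $U$ with plaquette
variables $e^{i(B+F)}$, unique up to gauge transformations and four holonomies.
The hopping matrix is
$$ \begin{aligned}
(H\psi)(x)=\sum_\mu\big[&(1-\gamma_\mu)U_\mu(x)\psi(x+\hat\mu)\\
&+(1+\gamma_\mu)U_\mu(x-\hat\mu)^{-1}\psi(x-\hat\mu)\big] .
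\end{aligned} \eqno{(2.1)} $$
Let ${\cal D}(B+F)$ be the average of $\det(1-\kappa H)^{N_f}$ over the holonomies. Then
$$ Z(B)=e^{-\Omega|B|^2/2e_0^2}\,E_{e_0^2P}\,{\cal D}(B+F) . \eqno{(2.2)} $$
In QED$_{\rm L}$ one replaces $P$ by $P(1-S)$, where $S$ is the average over the three
spatial coordinates. Charge conjugation gives $Z(-B)=Z(B)$ in both theories. In a periodic
box with equal sides, $Z$ is also invariant under reflections and permutations of the axes.

We fix $p=1200$ and $p'=p/(p-1)$. On ${\mathbb Z}^4$, the operator $P$ is bounded on
$\ell^2$, and its kernel and the first differences of the kernel decay as $|x|^{-4}$ and
$|x|^{-5}$. By the Calder\'on-Zygmund theorem \cite{stein} it is bounded on $\ell^q$ for
$1<q<\infty$. The operator $P(1-e^{t\Delta})$ has a summable kernel, so its bound passes
to periodic fields, and there one can let $t\to\infty$. Thus there is a number
${\cal P}\ge1$ with
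$$ \|P\|_{q\to q}\le{\cal P},\qquad p'\le q\le p, \eqno{(2.3)} $$
on ${\mathbb Z}^4$ and in every box.

Below, $K$ and $c$ denote positive constants which may change from line to line. Unless
stated otherwise they may depend on $e_0,\kappa,N_f$ and $\ell$, but not on $L$ or on the
fields. The symbol $O(L^{-\infty})$ means smaller than every power of $1/L$.

\subsection{Fermion loops}

Put $\vartheta=0$ in region I and $\vartheta=1/32$ in region II. Let $\eta$ be independent
Gaussian link variables of variance $\vartheta e_0^2$. We construct a potential
$$ V(F)=\sum_x\sum_{n\ge1}v_n(F^x), \eqno{(2.4)} $$
where $F^x$ is the translate of the periodically extended field. The real function $v_n$
depends only on the plaquettes of the cube $[-n,n]^4$, and it is the same for all boxes.
Write $\|v\|_j=\sum_{a_1,\dots,a_j}\sup|\partial_{a_1}\cdots\partial_{a_j}v|$, with sums
over plaquettes. We show that, for all $j\ge0$,
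$$ \|v_n\|_j\le K_je^{-cn},\quad
\sum_n\|v_n\|_2\le\varepsilon\equiv{1\over24{\cal P}e_0^2}, \eqno{(2.5)} $$
and that, uniformly in the quantized $B$ and in $F=dA$,
$$ E_\eta{\cal D}(B+F+d\eta)=\exp[-V(B+F)+O(e^{-cL})] . \eqno{(2.6)} $$
Since $dd^*=-P\Delta$, the field which remains after the $\eta$ average has the covariance
$C=e_0^2PQ$, where $Q=1+\vartheta\Delta$. Therefore
$$ \begin{aligned}
\ln Z(B)&=-\Omega|B|^2/2e_0^2-W(B)+O(e^{-cL}),\\
W(h)&=-\ln E_C\,e^{-V(h+F)} .
\end{aligned} \eqno{(2.7)} $$
The function $W$ is defined for all two-forms $h$, and in particular for all constant $B$.

We first reduce (2.5) and (2.6) to an expansion in $U=e^{iA}$. Suppose that minus the
logarithm of the $\eta$ averaged determinant equals
$\sum_x\sum_{n<L/2}{\rm Re}\,u_n(A^x)+O(e^{-cL})$, uniformly in $U$. Suppose also that
$u_n$ is a gauge invariant function of the links in $[-n,n]^4$, independent of the box,
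which is analytic and bounded by $Ke^{-cn}$ in the strip $|{\rm Im}\,A|\le\delta$.

In the axial gauge on the cube, each link variable is a signed sum of at most $3n$
plaquette variables. We insert this linear expression in ${\rm Re}\,u_n$ and call the
result $v_n$, also for two-forms which are not closed. Cauchy's estimate in a polydisc of
radius $\delta/3n$ gives
$$ \|v_n\|_j\le K_j\,(n^5/\delta)^j\sup|u_n|, \eqno{(2.8)} $$
with absolute constants $K_j$. The terms with $n\ge L/2$ in (2.4) are $O(e^{-cL})$, and
the others do not depend on the holonomies. This proves (2.6) and the first part of (2.5).
It remains to find $u_n$ and to check the second part.

{\it Region I.} Each term of the sum (2.1) is block diagonal in the eigenspaces of
$\gamma_\mu$. Hence $\|H\|\le8e^\delta$ in the strip. We choose $0<\delta\le1$ with
$8\kappa e^\delta<1$, and $\delta=1$ for small $\kappa$. The hopping expansion converges,
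and it gives
$$ u_n={N_f\kappa^n\over n}\,{\rm tr}\,H^n(0,0),\qquad
|u_n|\le4N_f(8\kappa e^\delta)^n . $$
It is real for real $A$, because $\gamma_5H\gamma_5=H^\dagger$. In particular the
determinant is positive. Closed paths with $n<L/2$ steps do not wind around the box.
The sum $\sum_n\|v_n\|_2$ is finite, does not depend on $e_0$, and tends to zero with
$\kappa$. The second part of (2.5) thus defines $e_*(\kappa)$.

{\it Region II.} In this paragraph and the next, constants depend only on $N_f$.
We write the determinant as a Grassmann integral. The $\eta$ average factorizes over the
links $b$, and it gives
$$ \int d\bar\psi\,d\psi\ e^{-\bar\psi\psi}\prod_b(1+f_b) . $$
Here $1+f_b$ is the $\eta_b$ average of the exponential of the hopping term on $b$.
Its term of order $\kappa^n$ depends on $A_b$ through the factors
$\exp(ijA_b-\vartheta e_0^2j^2/2)$, with integers $|j|\le n$. We choose
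$$ \delta=1+\vartheta e_0^2/2 . $$
Since $|j|\le j^2$, these factors are bounded by $e^n$ in the strip. The sum of the
absolute values of the Grassmann coefficients of $f_b$ is therefore at most $K\kappa$.
This norm is submultiplicative, and each monomial integrates to $0$ or $\pm1$.

Expanding the product, one obtains a gas of connected sets $X$ of links which may not
share a site. Their activities are gauge invariant, analytic in the strip, and bounded by
$(K\kappa)^{|X|}$. We use the theorem of Koteck\'y and Preiss \cite{kp}: for such a gas and
small $\kappa$, the logarithm of the partition function is an absolutely convergent sum
over clusters, and the clusters of total size $n$ through a given site have total absolute
weight at most $(K\kappa)^n$. Let $-u_n$ be the sum of these clusters through the origin
of ${\mathbb Z}^4$, each divided by its number of sites. Clusters with $n<L/2$ are the same
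in the box and in ${\mathbb Z}^4$, so the required expansion holds. Since
$e_0^2/\delta^2\le16$ for every $e_0$, eq.(2.8) gives
$$ e_0^2\sum_n\|v_n\|_2\le K\sum_nn^{10}(K\kappa)^n . $$
This is less than $1/(24{\cal P})$ for $\kappa\le\kappa_0$, whatever the bare charge.

\subsection{Vertex functions}

We switch on the photon gradually, through the covariances
$$ C_t=e_0^2PQ(1-e^{t\Delta}),\qquad \dot C_t=g_tg_t^*, \eqno{(2.9)} $$
where $g_t=e_0\,d\,Q^{1/2}e^{t\Delta/2}$ and $0\le t\le\infty$. Let $W_t$ be defined by
(2.7) with $C_t$ in place of $C$, and let $G_t=\nabla W_t$. Both $Q$ and $e^{t\Delta}$ are
stochastic matrices, so $\|C_t\|_{q\to q}\le2e_0^2{\cal P}$ for $p'\le q\le p$.

The symbol of $Q$ lies in $[1/2,1]$. One may therefore shift the Fourier contour by
$c/\sqrt{1+t}$, and this gives on ${\mathbb Z}^4$
$$ (1+t)^{5/2}|g_t(x)|+(1+t)^3|\dot C_t(x)|\le Ke^{-c|x|/\sqrt{1+t}} . \eqno{(2.10)} $$
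In a box and for $t\ge1$ one has
$$ \begin{gathered}
{1\over\Omega}\sum_{k\ne0}|k|^je^{-ct|k|^2}\le Kt^{-2-j/2},\\
\|g_t\delta_b\|_1\le Kt^{-1/2},\qquad \|g_t\delta_b\|_\infty\le Kt^{-5/2} .
\end{gathered} \eqno{(2.11)} $$
The first bound is a comparison with the integral. The second follows from (2.10), and
the third from the first. For $t\ge1$ and $\theta\le c/\sqrt t$, eq.(2.10) also gives
$$ \sum_x|C_t(x)|\,(e^{\theta|x|}-1)\le K\theta\sqrt t . \eqno{(2.12)} $$

The basic estimate is the following. Uniformly in $t$, in $h$ and in the box,
$\|W_t''\|_{2\to2}\le2\varepsilon$, and for $1\le j\le p/2$
$$ \|D^jG_t(h)[h_1,\dots,h_j]\|_{p/j}\le K\prod_{i=1}^j\|h_i\|_p . \eqno{(2.13)} $$

To prove it, note first that by (2.5) $\nabla V$ is bounded, and $V''$ has norm at most
$\varepsilon$ on every $\ell^q$. By H\"older's inequality, $D^j\nabla V$ is a bounded map
from $\ell^{q_1}\times\cdots\times\ell^{q_j}$ to $\ell^q$ when $1/q=\sum1/q_i$.
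Let $\xi(\tau)$ be the stationary Gaussian process with covariance $e^{-|\tau-\tau'|}C_t$,
and consider
$$ Y=h+\xi-{\cal K}\,C_t\nabla V(Y), \eqno{(2.14)} $$
where $({\cal K}Y)(\tau)=\int_0^\infty e^{-\tau'}Y(\tau-\tau')d\tau'$.
For the unknown $Y-h-\xi$ this is a contraction in the norm $\sup_\tau\|\cdot\|_q$, with
constant $2e_0^2{\cal P}\varepsilon=1/12$. The solution is stationary, and it is smooth
in $h$ by the implicit function theorem. The field $\phi=Y-h$ solves the Langevin equation
$$ d\phi=-[\phi+C_t\nabla V(h+\phi)]\,d\tau+\sqrt{2C_t}\,d{\cal B}, $$
where ${\cal B}$ is a Brownian motion. The Gaussian measure weighted with
$e^{-V(h+\phi)}$ is invariant under this equation. It is the only invariant law, since two
solutions with the same noise approach each other. Hence $G_t(h)=E\,\nabla V(Y(0))$.

For $J\subset\{1,\dots,j\}$, let $Y_J$ be the derivative of $Y$ in the directions $h_i$,
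$i\in J$. Differentiation of (2.14) gives
$$ [1+{\cal K}C_tV''(Y)]\,Y_{\{i\}}=h_i . $$
For $|J|\ge2$, the same operator applied to $Y_J$ equals
$$ -{\cal K}C_t\sum D^n\nabla V(Y)[Y_{J_1},\dots,Y_{J_n}], $$
where the sum runs over the partitions of $J$ into $n\ge2$ parts. The inverse of the
operator has norm at most $12/11$ for $p'\le q\le p$. By induction,
$\sup_\tau\|Y_J\|_{p/|J|}\le K\prod_{i\in J}\|h_i\|_p$ for every realization of the noise.
The chain rule for $E\,\nabla V(Y(0))$ now gives (2.13) and the bound on $W_t''$.
The argument applies to any covariance whose $\ell^q$ norms are at most $2e_0^2{\cal P}$.

By H\"older's inequality, (2.13) implies for $1\le j\le p/2$
$$ |D^jW_t[h_1,\dots,h_j]|\le K\Omega\prod_i\|h_i\|_\infty . \eqno{(2.15)} $$
For a constant field $h=B$, the gradient $G_t(B)$ is constant and $W_t''$ is a convolution.
Its symbol is a Hermitian $6\times6$ matrix $w_t(k)$. We put $\sigma_t(B)=W_t(B)/\Omega$,
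so that $\sigma_t'=G_t$ and $\sigma_t''=w_t(0)$. By (2.15), the $B$ derivatives of
$\sigma_t$ and of $w_t(k)$ up to order 110 are bounded uniformly in the box.

\subsection{Comparison of two boxes}

We say that a box is of order $L$ if its sides lie between $L$ and $2L\max_\mu\ell_\mu$.
We consider two such boxes, and mark the second by a tilde. Put
$$ s=L^{2/5},\qquad T=L^{1.98} . $$
We show that, for $1\le t\le T$ and all constant $B$,
$$ G_t(B)-\tilde G_t(B)=O(L^{-\infty}), \eqno{(2.16)} $$
$$ |w_t(k)-\tilde w_t(\tilde k)|\le KL^{4/p}\sqrt t\,|k-\tilde k|+O(L^{-\infty}) .
\eqno{(2.17)} $$

Let $\rho(x)=e^{\pm\theta|x|}$ and $\theta=c/\sqrt t$. For small enough $c$, eqs.(2.12)
and (2.5) give
$$ \|\rho C_t\rho^{-1}\|_{q\to q}\le3e_0^2{\cal P},\qquad
\|\rho V''\rho^{-1}\|_{q\to q}\le2\varepsilon . $$
The product of these bounds is $1/4$, so the argument after (2.14) also works with the
weight $\rho$. With the growing weight and $q=p'$, it gives
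$\|\rho W_t''\delta_a\|_{p'}\le K$ for the plaquettes $a$ at the origin.
Therefore $W_t''(x,0)=O(L^{-\infty})$ outside the central cube $|x|_\infty<L/3$, and
H\"older's inequality gives
$$ \sum_x|x|\,|W_t''(x,0)|\le K\Omega^{1/p}\sqrt t . $$

Next we couple the two noises. Write $\xi(\tau)=\int_0^tg_u\,\omega(\tau,du)$.
The $\omega_b$, one for each link of the box, are independent Gaussian processes which
are Brownian in $u$ and have the correlation $e^{-|\tau-\tau'|}$ in $\tau$. For the links
of the central cube we use the same $\omega_b$ in both boxes. We take
$h=B+\beta\delta_a$ in both, with $a$ in the central cube and $|\beta|\le1$, and we extend
all fields periodically to ${\mathbb Z}^4$.

Now $Y$ and $\tilde Y$ both solve (2.14) with the operators $C_t$ and $\nabla V$ of the
infinite lattice. By (2.10), the variance of $\xi-\tilde\xi$ is $O(L^{-\infty})$ for
$|x|_\infty\le L/6$, and it is bounded everywhere. We subtract the two equations and use
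the decreasing weight. By stationarity,
$$ E\|\rho(Y-\tilde Y)\|_2\le{4\over3}\,E\|\rho(h-\tilde h+\xi-\tilde\xi)\|_2
=O(L^{-\infty}) . $$
Hence $G_t(h)-\tilde G_t(h)=O(L^{-\infty})$ at the origin, which for $\beta=0$ is (2.16).
The second $\beta$ derivative of this difference is bounded by (2.13). By Taylor's formula,
its first derivative at $\beta=0$ is then also $O(L^{-\infty})$. Thus the two kernels
$W_t''$ agree up to $O(L^{-\infty})$ in the central cube. Together with the decay and the
first moment bound, this proves (2.17).

\subsection{Vacuum polarization}

Differentiation of the Gaussian average gives the flow equation
$$ \partial_tW_t={1\over2}{\rm Tr}\,\dot C_tW_t''-{1\over2}(G_t,\dot C_tG_t) .
\eqno{(2.18)} $$
In a constant field one has $\dot C_tG_t=0$. Taking two derivatives of (2.18) with respect
to $h$, one finds
$$ \partial_tw_t=\Sigma_t-w_t\dot C_tw_t . $$
Here $\Sigma_t(k)$ is the symbol of ${1\over2}\sum_bD^2W_t''[g_t\delta_b,g_t\delta_b]$.
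We define the polarization tensor by
$$ M_t=w_t(1-C_tw_t)^{-1},\quad w_t=M_t(1+C_tM_t)^{-1} . \eqno{(2.19)} $$
The inverses exist, since $e_0^2|w_t|\le1/12$ and hence $e_0^2|M_t|\le1/11$.
The reducible term drops out of the flow of $M_t$, and one obtains
$$ \partial_tM_t=(1-w_tC_t)^{-1}\,\Sigma_t\,(1-C_tw_t)^{-1} . \eqno{(2.20)} $$

For any field $g$ and for $\|h_1\|_\infty,\|h_2\|_\infty\le1$, eq.(2.13) gives
$$ \begin{aligned}
|D^4W_t[g,g,h_1,h_2]|&\le\|g\|_1\,\|D^3G_t[g,h_1,h_2]\|_{p/3}\\
&\le K\Omega^{3/p}\|g\|_1\|g\|_\infty .
\end{aligned} \eqno{(2.21)} $$
We take plane waves for $h_1$ and $h_2$, put $g=g_t\delta_b$, sum over $b$, and divide by
$\Omega$. By (2.11), $|\Sigma_t(k)|\le KL^{0.01}t^{-3}$. Hence
$$ |M_t(k)-M_s(k)|\le KL^{0.01}s^{-2}\qquad(s\le t\le\infty) . $$
At the scale $s$ we use (2.17), and the bound
$|C_s(k)-C_s(\tilde k)|\le K\sqrt s\,|k-\tilde k|$ which follows from (2.12).
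For any two boxes of order $L$ and all $t,\tilde t\ge s$, this gives
$$ |M_t(k)-\tilde M_{\tilde t}(\tilde k)|\le
KL^{0.01}\big(L^{-4/5}+L^{1/5}|k-\tilde k|\big) . \eqno{(2.22)} $$

Apply (2.22) to the boxes of sizes $2^jL$, at the momenta nearest to a given real
$\tilde k$. The successive differences are $O((2^jL)^{-0.79})$, so there is a limit
$M(B;\tilde k)$. By (2.22) again, it does not depend on the first box or on the shape.
For $t\ge s$ it satisfies
$$ |M_t(k)-M(B;\tilde k)|\le KL^{0.01}\big(L^{-4/5}+L^{1/5}|k-\tilde k|\big) .
\eqno{(2.23)} $$
Choosing $1/L$ comparable to the distance between two momenta, one sees that $M$ is
H\"older continuous in $k$ with exponent $0.79$. As a uniform limit, $M$ also has bounded
$B$ derivatives up to order 109.

\section{Renormalization group equation}

Up to the scale $T$ the flow does not feel the box. Beyond this scale it is governed by
the single real symmetric matrix $N=M(B;0)$. In this section $B$ ranges over a fixed cube
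around the origin.

\subsection{Periodic box}

From (2.18) and (2.19) one has the exact equation
$$ \sigma_\infty-\sigma_T=\int_T^\infty{dt\over2\Omega}\sum_{k\ne0}
{\rm tr}\,\dot C_tM_t(1+C_tM_t)^{-1} . \eqno{(3.1)} $$
We make two replacements in it. First we replace $M_t(k)$ by $N$. Since
$\int_T^\infty|\dot C_t(k)|dt\le e_0^2e^{-T\hat k^2}$, eqs.(2.23) and (2.11) bound the
error by
$$ KL^{0.01}T^{-2}\big(L^{-4/5}+L^{1/5}T^{-1/2}\big)\le KL^{-4.74} . $$
Second we replace $C_t(k)$ by $e_0^2(1-e^{-t|k|^2})P_0(k)$, where $P_0$ is the continuum
projector, and we extend the sum to all $k_\mu\in(2\pi/L_\mu){\mathbb Z}$. This changes
$C_t$ by $O(|k|)$ and $\dot C_t$ by $O(|k|^3e^{-ct|k|^2})$. The error is
$O(T^{-5/2})=O(L^{-4.95})$.

The right side of (3.1) has become
$\int_T^\infty(dt/t)\,\Omega^{-1}\sum_k\Psi_N(\sqrt t\,k)$, where
$$ \begin{aligned}
\Psi_N(y)={e_0^2\over2}&|y|^2e^{-|y|^2}\\
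\times\,{\rm tr}\,&P_0N\big[1+e_0^2(1-e^{-|y|^2})P_0N\big]^{-1} .
\end{aligned} \eqno{(3.2)} $$
The matrix $|y|^2P_0(y)$ is a homogeneous quadratic polynomial. Hence $\Psi_N$ is a
Schwartz function which vanishes at $y=0$, and it is analytic in $N$ for $e_0^2|N|<1/2$.
By Poisson's formula, ${\cal R}[\Psi_N(\sqrt u\,y)]$ vanishes faster than any power as
$u\to0$. It is $O(u^{-2})$ as $u\to\infty$. We can therefore define the analytic function
$$ {\cal E}_\ell(N)=\int_0^\infty{du\over u}\,{\cal R}\big[\Psi_N(\sqrt u\,y)\big] .
\eqno{(3.3)} $$
We substitute $k=y/L$ and $t=uL^2$. The lower limit is then $u=L^{-0.02}$, and we find
$$ \sigma_\infty=\sigma_T+{I(N)\over2T^2}+{{\cal E}_\ell(N)\over L^4}+O(L^{-4.74}),
\eqno{(3.4)} $$
with $I(N)=\int\Psi_N\,d^4y/(2\pi)^4$.

The same formula, with the same $T$, holds for a second box of size $\tilde L\in[L,2L]$
and of shape $\ell$ or $(1,1,1,1)$, if the third term is taken for that box. Let a bar
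denote subtraction of the value at $B=0$. The second term of (3.4) is common to both boxes.
By (2.16), $\bar\sigma_T$ is also common up to $O(L^{-\infty})$. Thus
$\bar\sigma_\infty-L^{-4}\bar{\cal E}_\ell$ changes by $O(L^{-4.74})$ from one box to the
other. Summing over successive doublings, we obtain a function $\sigma(B)$, independent of
the shape, such that
$$ \bar\sigma_\infty(B)=\sigma(B)+L^{-4}\,\bar{\cal E}_\ell(N(B))+O(L^{-4.74}) .
\eqno{(3.5)} $$
Moreover $\sigma_\infty''=M_\infty(0)$ tends to $N$ uniformly, so that $N=\sigma''$.

All terms of (3.5) are bounded in $C^{100}$, uniformly in $L$. We use the interpolation
inequality on a cube,
$$ \|\chi\|_{C^j}\le K\,\|\chi\|_{C^0}^{1-j/100}\,\|\chi\|_{C^{100}}^{j/100} .
\eqno{(3.6)} $$
It shows that (3.5) holds in $C^2$ with the error $O(L^{-9/2})$, and that
$\bar\sigma_\infty-\sigma=O(L^{-3})$ in $C^4$.

\subsection{Renormalized charge}

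By (2.7) and (3.5), the limit (1.3) exists and equals
$$ f(B)=|B|^2/2e_0^2+\sigma(B) . $$
The quantized fields become dense as $L\to\infty$. Hence $f$ is even, and it is invariant
under reflections and permutations of the axes. The reflections remove the off-diagonal
elements of $N(0)$, and the permutations make the diagonal ones equal. So $N(0)$ is a
number $\Pi$ times the identity, and
$$ {1\over e_R^2}={1\over e_0^2}+\Pi,\qquad e_0^2|\Pi|\le{1\over11} . $$

We now identify $e_R^2$ with the residue. For $h=dA$ put
${\cal W}(h)=-\ln E_{e_0^2P}{\cal D}(B+h+F)$. A shift of the Gaussian variable shows that
the covariance of $F$ in the interacting theory is $e_0^2P-e_0^4P{\cal W}''(0)P$.
After the $\eta$ average, a second shift expresses ${\cal W}''(0)$ by the first two moments
of $F$ with the weight (2.6). This shift is allowed because $C\ge e_0^2P/2$. By (2.14),
these moments grow at most as a power of $L$. Hence ${\cal W}''$ may be replaced by $W''$
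with an error $O(e^{-cL})$. In infinite volume this gives
$$ \langle FF\rangle(k)=e_0^2P-e_0^4PM(1+CM)^{-1}P . \eqno{(3.7)} $$
At $B=0$ one has $M=\Pi+O(|k|^{3/4})$ and $C=e_0^2P+O(|k|^2)$. Then (3.7) becomes
$e_R^2P+O(|k|^{3/4})$, and part (a) is proved.

For part (b), we average (2.7) over $\pm B^{(1)}$ and use Taylor's formula. Since
$\Omega\varphi^2$ is independent of $L$,
$$ {1\over e^2(L)}={1\over e_0^2}+\partial_r^2\sigma_\infty(0)
+{\varphi^2\over12}\,\partial_r^4\sigma_\infty(0)+O(L^{-8}) . \eqno{(3.8)} $$
The third term is $\pi^2\lambda_{rr}/(3\ell_\mu^2\ell_\nu^2L^4)+O(L^{-7})$. The second is
$$ \Pi+L^{-4}\,D{\cal E}_\ell(\Pi)[\partial_r^2N(0)]+O(L^{-9/2}), $$
because $N(B)$ is even.

To evaluate $D{\cal E}_\ell$, note that
$$ \Psi_N(\sqrt u\,y)={u\over2}\,\partial_u
\ln\det\big[1+e_0^2(1-e^{-u|y|^2})P_0N\big] . $$
We differentiate at $N=\Pi$ in a direction $X$, and integrate from $u$ to infinity.
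This gives
$$ D{\cal E}_\ell(\Pi)[X]={e_R^2\over2}\lim_{u\to0}
{\cal R}\big[\chi(u|y|^2)\,{\rm tr}\,P_0X\big], \eqno{(3.9)} $$
where $\chi(x)=e^{-x}/[1+e_0^2\Pi(1-e^{-x})]$. The matrix
$[\chi(|y|^2)-e^{-|y|^2}]P_0(y)$ is a Schwartz function which vanishes at the origin.
By Poisson's formula, $\chi(x)$ may thus be replaced by $e^{-x}$.

The off-diagonal elements of $P_0$ are odd in some component of $y$, and they drop out.
The diagonal element for the plane $(\mu'\nu')$ is $(y_{\mu'}^2+y_{\nu'}^2)/|y|^2$.
The limit (1.7) exists, since the $u$ derivative of the expression there is
$O(u^n)$ for every $n$, again by Poisson's formula. Finally
$\partial_r^2N_{r'r'}(0)=\lambda_{rr'}$, and we obtain (1.5) and (1.6). The same formula
gives $\sum_\mu\zeta_\mu=-1/|\ell|$, and so $\zeta_\mu=-1/4$ for $\ell_\mu=1$.

\subsection{Box without spatial zero modes}

In region I one has $Q=1$. We pass from the periodic theory to QED$_{\rm L}$ through the
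covariances
$$ C^u=e_0^2P(1-uS),\qquad 0\le u\le1 . $$
Their $\ell^q$ norms are at most $2e_0^2{\cal P}$, so (2.13), (2.15) and (2.21) remain
valid. The operator $PS$ annihilates constants. Hence (2.18)--(2.20) hold with $u$ in
place of $t$. No locality of $C^u$ is needed for these equations.

The symbol of $PS$ vanishes unless $k=(\bm0,k_4)$ with $k_4\ne0$. There it is the
projector $P_E$ on the three components $F_{i4}$. Thus $PS$ is the sum of the $3L_4$
projectors on the normalized indicator functions $g$ of one component $F_{i4}$ on one time
slice, minus three such projectors for the whole box. Each of these $g$ has
$\|g\|_1\|g\|_\infty=1$. From (2.20) and (2.21) one finds
$$ |\partial_uM^u(k)|\le K\Omega^{3/p}L_4/\Omega\le KL^{-2.99} . $$
Together with (2.23), this gives $M^u(k)=M(B;k)+O(L^{-0.79})$.

Let $\sigma^{\rm L}$ be $W/\Omega$ at $u=1$. We integrate
$$ \partial_u\sigma^u=-{e_0^2\over2\Omega}\sum_{k_4\ne0}
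{\rm tr}\,P_EM^u\big[1+e_0^2(1-u)P_EM^u\big]^{-1} $$
with $M^u$ replaced by $M$. The H\"older continuity of $M$ allows us to replace the sum by
an integral. The result is
$$ \begin{gathered}
\sigma^{\rm L}(B)=\sigma_\infty(B)-{R(B)\over L_1L_2L_3}+O(L^{-3.79}),\\
R(B)={1\over2}\int_{-\pi}^\pi{dk_4\over2\pi}
\ln\det\big[1+e_0^2P_EM(B;\bm0,k_4)\big] .
\end{gathered} \eqno{(3.10)} $$
In particular the limit $f$ is unchanged. All terms are bounded in $C^{100}$, so by (3.6)
the error is $O(L^{-7/2})$ in $C^2$. Eq.(3.8) holds for QED$_{\rm L}$ with
$\sigma^{\rm L}$ in place of $\sigma_\infty$. It gives (1.8) with
$$ a_3=-\partial_r^2R(0)/(\ell_1\ell_2\ell_3) . $$
By (3.7), $D=e_0^2(1+e_0^2P_EMP_E)^{-1}$ on the range of $P_E$. This gives (1.9), and
part (c) is proved.

\subsection{Heavy fermions}

We fix $e_0$ and let $\kappa\to0$, so that we are in region I. Constants are now
independent of $\kappa$. Backtracking paths do not contribute to the hopping expansion,
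since $(1-\gamma_\mu)(1+\gamma_\mu)=0$. The shortest loops are the plaquettes, for which
$$ {\rm tr}\,(1-\gamma_1)(1-\gamma_2)(1+\gamma_1)(1+\gamma_2)=-8 . $$
On closed two-forms, $V$ is therefore $-16N_f\kappa^4\sum_a\cos F_a$ plus terms of order
$\kappa^6$ in each norm $\sum_n\|v_n\|_j$. These norms are $O(\kappa^4)$ for $V$ itself.
Every term in the proof of (2.13) contains a derivative of $V$, so $M$ and its $B$
derivatives are $O(\kappa^4)$.

Let $h$ be a plane wave of unit amplitude. From (2.14), both $Y-B-\xi$ and $DY[h]-h$ have
$\ell^2$ norm $O(\kappa^4\sqrt\Omega)$. Since $W''h=E\,V''(Y)DY[h]$, the matrix
$w_\infty(k)$ differs from the symbol of $E\,V''(B+\xi)$ by $O(\kappa^8)$. The same is then
true of $M_\infty(k)$. The variance of one plaquette of $\xi$ tends to $e_0^2/2$ as
$L\to\infty$. Hence
$$ M_{rr'}(B;k)=z\,\delta_{rr'}\cos B_r+O(\kappa^6) \eqno{(3.11)} $$
whenever the plane waves involved are closed. This is so for all components at $k=0$, and
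for the electric components at $k=(\bm0,k_4)$. By (3.6), one may take two $B$ derivatives
of (3.11) with an error $O(\kappa^5)$. One finds
$$ \lambda_{rr'}=-z\,\delta_{rr'}+O(\kappa^5),\qquad e_R^2=e_0^2+O(\kappa^4), $$
and $R={1\over2}ze_0^2\sum_i\cos B_{i4}+O(\kappa^5)$ in $C^2$. Inserting these in (1.6)
and in the formula for $a_3$, one obtains (1.10). This completes the proof of the theorem.

The two terms of $a_4$ have different origins. The first is the nonlinear response of the
vacuum to the flux quantum, and the second is the scattering of the flux on the Casimir
fluctuations of the photon. For heavy fermions they compete, and the leading term of
$a_4$ changes sign at $e_0^2=4\pi^2/3$.

\subsection{Difference between the box size and the cutoff}

When $a_4\ne0$, eq.(1.5) gives the RG equation for the box size,
$$ {1\over e^2(2L)}-{1\over e_R^2}={1+O(L^{-1/2})\over16}
\Big[{1\over e^2(L)}-{1\over e_R^2}\Big] . \eqno{(3.12)} $$
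In QED$_{\rm L}$ with $a_3\ne0$, the number 16 is replaced by 8. The flow thus has a fixed
point at $e_R$, and its rate depends on the treatment of the zero modes. Eq.(1.1) would
instead give the same nonzero increment at every doubling.

The origin of (1.1) is easy to locate. The counter term of \cite{fujita} contains $L$ only
through the cutoff, which is $2\pi/L$ times the largest mode number, and this mode number
is held fixed when $L$ is varied. Enlarging the box then lowers the cutoff. This also
accounts for the sign, which was noted there to be opposite to that of the usual equation.
On the lattice such a variation changes the mass in lattice units, and hence $\kappa$.
It compares different theories, and not one theory in different boxes.

\section{Conclusions}

We have determined how the charge of noncompact lattice QED responds to the size of a
large box. The charge defined by a flux quantum converges to the charge defined by the
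photon pole. In a periodic box the correction is $a_4/L^4$, and $a_4$ is fixed by the shape
and by the exact Euler-Heisenberg Lagrangian. For heavy fermions this holds at every bare
charge, however large. In region I the nonlocal theory QED$_{\rm L}$ has the same
thermodynamic limit. Its correction $a_3/L^3$ is fixed by the exact propagator of the
modes which were removed.

The results are statements at fixed bare parameters and large $L$. Our bounds are not
uniform as $\kappa\to1/8$, so they do not describe a continuum limit at fixed $e_R$.
They also do not cover the compact plaquette action of Wilson \cite{wil}. Within the two
regions, however, the question raised in \cite{fujita} is settled: the finite size effect
on the charge is a power of $1/L$ with a known amplitude, and the logarithm (1.1) is absent.

\end{document}
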